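\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{The Number of Matrices of Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$. We prove that there are $2^{O(n^{2-1/d})}$ matrices in $\{0,1\}^{n\times n}$ of VC-dimension at most $d$. This answers a question of Alon, Balogh, Bollob\'as, and Morris. More generally, the number of such $m\times n$ matrices is $2^{O(nm^{1-1/d})}$ whenever $m\leq n^{d-\varepsilon}$, and this is sharp for $m\geq n^{d/2}$. We also show that the logarithmic factor in the earlier bounds is necessary if one assumes only that the shatter function is $O(z^d)$.
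\end{abstract}

\maketitle

\section{Introduction}

A set $F\subset\{0,1\}^n$ {\it shatters} a set $T$ of coordinates if every element of $\{0,1\}^T$ is the restriction of an element of $F$. The {\it VC-dimension} of $F$ is the largest size of a set that it shatters, and the VC-dimension of a $0$--$1$ matrix is that of its set of rows. Let $N_d(m,n)$ be the number of $0$--$1$ matrices with $m$ rows, $n$ columns, and VC-dimension at most $d$. Our starting point is the lemma of Sauer and Shelah \cite{sauer,shelah}, whose proof we recall.

\begin{remark}\label{sauer}
If $F\subset\{0,1\}^n$ has VC-dimension at most $d$, then
\[
|F|\leq\binom{n}{\leq d}:=\sum_{i=0}^d\binom{n}{i}\leq (n+1)^d.
\]
This is clear if $n=0$ or $d=0$. Otherwise, let $\bar F$ be obtained from $F$ by forgetting the last coordinate, and let $F'\subset\bar F$ consist of the vectors with two preimages in $F$. Then $|F|=|\bar F|+|F'|$. Any set shattered by $F'$, together with the forgotten coordinate, is shattered by $F$. Thus $F'$ has VC-dimension at most $d-1$, and the bound follows by induction and Pascal's rule.
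\end{remark}

The problem of estimating $N_d(n,n)$ arose in the work of Alon, Balogh, Bollob\'as, and Morris on the typical structure of graphs in a hereditary class \cite{abbm}. They proved that $\log N_d(n,n)=O(n^{2-1/d}(\log n)^{d+2})$ and asked whether the logarithmic factors can be removed (see also \cite[Section~3]{fps}). Alon, Moran, and Yehudayoff reduced these to a single factor of $\log n$ \cite[Theorem~13]{amy}. Fox, Pach, and Suk independently obtained the following more general result. The {\it shatter function} of a matrix assigns to $z\geq1$ the largest number of distinct rows in a submatrix with $z$ columns.

\begin{theorem}\cite[Theorem~3.2]{fps}\label{fps}
Fix $c,d\geq2$, and let $2\leq m\leq n^d$. The number of $m\times n$ matrices with shatter function at most $cz^d$ is $2^{O(nm^{1-1/d}\log m)}$.
\end{theorem}

By Remark~\ref{sauer}, this bounds $N_d(m,n)$, and to our knowledge it is the best bound previously available. We remove the last logarithm:

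\begin{theorem}\label{maintheorem}
Let $d\geq2$ and $0<\varepsilon\leq1$. There is a constant $C=C(d,\varepsilon)$ such that
\[
N_d(m,n)\leq 2^{Cnm^{1-1/d}}\qquad\text{for all } m\leq n^{d-\varepsilon}.
\]
In particular, $N_d(n,n)=2^{O(n^{2-1/d})}$. If $n^{d/2}\leq m\leq n^{d-\varepsilon}$, then $N_d(m,n)=2^{\Theta(nm^{1-1/d})}$.
\end{theorem}

Both hypotheses are needed. The $m^n$ matrices with a single $1$ in each column have VC-dimension at most $1$, so the statement fails for $d=1$. The $\binom{n}{d}^m$ matrices with exactly $d$ ones in each row have VC-dimension at most $d$, so it fails for $m=n^d$.

Applied to adjacency matrices, Theorem~\ref{maintheorem} shows that there are $2^{O(n^{2-1/d})}$ graphs on $n$ labelled vertices whose neighbourhoods form a set system of VC-dimension at most $d$. For $d=2$, this extends the bound of Kleitman and Winston for graphs without $4$-cycles \cite{kw}, and is therefore sharp. For $d\geq3$ and $m<n^{d/2}$, we do not claim a matching lower bound. Work of Janzer and Pohoata on the corresponding Zarankiewicz problem \cite{jp} suggests that there is none when $m=n$.

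There is a topological counterpart of Remark~\ref{sauer}. To bound the size of a $2$-system of arcs joining two punctures of a sphere, Douba \cite{douba}, following Przytycki \cite{przytycki} and Bar-Natan \cite{barnatan}, forgets a puncture. He then counts the ways in which an arc can be pushed across that puncture within the system, using an auxiliary system with fewer intersections. Think of a row as an arc, a column as a puncture, and an entry as the side on which the arc passes the puncture. An entry whose value is still unknown is then a place where an arc might be pushed across a puncture. We will see that the induction of Remark~\ref{sauer} leaves little room for such pushes, even after almost all punctures have been forgotten at random. This induction resembles the one in \cite{douba}; no topological result is used.

\subsection*{Organization} Section~\ref{examples} contains the lower bound in Theorem~\ref{maintheorem}. It also shows that Theorem~\ref{fps} is sharp for $m=n$, so that a proof of Theorem~\ref{maintheorem} must use more than the growth of the shatter function.

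The rest of the article is devoted to the upper bound. In Section~\ref{reference}, we approximate each matrix by a reference matrix $B$ taken from a short list. We then start from a matrix all of whose entries are blank and fill it in gradually. The reason that many blanks cannot all remain free is the following lemma, proved in Section~\ref{certificates} (the terminology is explained in Section~\ref{definitions}).

\begin{lemma}\label{push}
Let $P$ be a partial matrix with $s$ columns and more than $(s+1)^d$ rows, each containing at least $d+1$ blanks, and let $B$ be a reference matrix of the same size. Then $P$ has a completion of VC-dimension greater than $d$ in which every row, with at most one exception, has at most $d$ flipped blanks.
\end{lemma}

In Section~\ref{filling}, we deduce that many blanks can be filled in at the cost of few choices (Lemma~\ref{fill}). Theorem~\ref{maintheorem} follows in Section~\ref{final} by induction on the number of blanks.

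\subsection*{Acknowledgements} Several tools come from earlier work. Section~\ref{reference} is a truncated form of the argument of \cite{abbm,fps}, with Dudley's packing bound \cite{dudley}. Counting by repeatedly shrinking containers goes back to \cite{kw}, and we use the asymmetric container lemma of Morris, Samotij, and Saxton \cite{mss}. The greedy construction of a hypergraph with controlled degrees, and the use of random sampling to find its edges, follow Morris and Saxton \cite{ms} and Ferber, McKinley, and Samotij \cite{fms}, who count graphs with a forbidden subgraph.

\section{Definitions}\label{definitions}

\subsection{Parameters} Fix $d\geq2$ and $0<\varepsilon\leq1$, and set
\[
k=(d+1)2^{d+1},\qquad \eta=\frac{\varepsilon}{3dk},\qquad K_0=10^4k,\qquad \Phi=nm^{1-1/d}.
\]
The letter $C$ and the notation $O(\cdot)$ refer to positive constants that depend only on $d$ and $\varepsilon$ and may change from line to line. From Section~\ref{reference} on, we assume that $m\leq n^{d-\varepsilon}$ and that $n$ is large in terms of $d$ and $\varepsilon$. In particular,
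\begin{equation}\label{slack}
nm^{-1/d}\geq n^{\varepsilon/d}=n^{3k\eta}.
\end{equation}

\subsection{Partial matrices} A {\it matrix} has entries in $\{0,1\}$, and a {\it partial matrix} has entries in $\{0,1,*\}$. A position holding $*$ is a {\it blank}. A {\it completion} of a partial matrix is a matrix obtained by filling in all of its blanks.

Fix a matrix $B$, which we call the {\it reference matrix}. A blank is {\it kept} if it is filled with the corresponding entry of $B$, and {\it flipped} if it is filled with the other value. An $m\times n$ matrix is {\it $B$-admissible} if it has VC-dimension at most $d$ and differs from $B$ in at most $n^{1+\eta}m^{-1/d}$ entries of each row.

\subsection{Certificates} A {\it certificate} for a partial matrix $P$ consists of a set $Q$ of $2^{d+1}$ rows, a set $T$ of $d+1$ columns, and a partition of the blanks of $Q\times T$ into two possibly empty sets $A_0,A_1$ such that
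\begin{enumerate}[label=(\roman*)]
\item if the blanks of $A_0$ are kept and those of $A_1$ are flipped, then the rows of $Q$ shatter $T$;
\item at most one row contains more than $d$ elements of $A_1$.
\end{enumerate}
Note that $|A_0|+|A_1|\leq k$. By (i), no completion of VC-dimension at most $d$ keeps all of $A_0$ and flips all of $A_1$.

\subsection{Containers} Let $V$ be a set of size $v$. A {\it $(k_0,k_1)$-uniform hypergraph} $\mathcal{H}$ on $V$ is a set of pairs $(A_0,A_1)$ of disjoint subsets of $V$ with $|A_i|=k_i$. The pair $(A_0,A_1)$ {\it contains} $(\sigma_0,\sigma_1)$ if $\sigma_0\subset A_0$ and $\sigma_1\subset A_1$. Let $\Delta_{\ell_0,\ell_1}(\mathcal{H})$ be the largest number of members of $\mathcal{H}$ containing a common pair $(\sigma_0,\sigma_1)$ with $|\sigma_i|=\ell_i$. A function $h\colon V\to\{0,1\}$ {\it avoids} $\mathcal{H}$ if there is no $(A_0,A_1)\in\mathcal{H}$ with $h=0$ on $A_0$ and $h=1$ on $A_1$.

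The following is \cite[Theorem~1.4]{mss}, in the case where the parameters called $r$ and $m$ there are both equal to $\mu$.

\begin{theorem}[The asymmetric container lemma]\label{containers}
Let $k_0,k_1\geq0$ be integers, not both zero, and let $L>0$. There is $\gamma>0$ with the following property. Let $\mathcal{H}$ be a nonempty $(k_0,k_1)$-uniform hypergraph on a set $V$ of size $v$, and let $1\leq b\leq\mu\leq v$ be integers such that
\[
\Delta_{\ell_0,\ell_1}(\mathcal{H})\leq L\,\frac{b^{\ell_0+\ell_1-1}}{\mu^{\ell_0}v^{\ell_1}}\,|\mathcal{H}|
\]
whenever $0\leq\ell_i\leq k_i$ and $(\ell_0,\ell_1)\neq(0,0)$. Then there is a collection of at most $\binom{v}{\leq k_0b}\binom{v}{\leq k_1b}$ functions $f\colon V\to\{0,1,*\}$ such that
\begin{enumerate}[label=(\roman*)]
\item every $h$ that avoids $\mathcal{H}$ and satisfies $|h^{-1}(1)|\leq\mu$ agrees with some $f$ in the collection outside $f^{-1}(*)$;
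\item every $f$ in the collection satisfies $|f^{-1}(0)|\geq\gamma v$ or $|f^{-1}(1)|\geq\gamma\mu$.
\end{enumerate}
\end{theorem}

\section{Two large families of matrices}\label{examples}

The lower bound in Theorem~\ref{maintheorem} comes from a standard algebraic construction.

\begin{proposition}\label{lower}
If $n\geq4$ and $n^{d/2}\leq m\leq n^d$, then $\log_2N_d(m,n)\geq2^{-d-1}\Phi$.
\end{proposition}

\begin{proof}
Choose a prime $q$ with $m^{1/d}/2\leq q\leq m^{1/d}$, and let $t=\min\{q,\lfloor n/q\rfloor\}$. Since $m^{2/d}\geq n$, we have $t\geq nm^{-1/d}/2$. Fix $X\subset\mathbb{F}_q$ of size $t$. Form a matrix with a row for each polynomial $g$ over $\mathbb{F}_q$ of degree less than $d$ and a column for each $(x,y)\in X\times\mathbb{F}_q$, whose entry is $1$ exactly when $g(x)=y$. Pad it with zeros to size $m\times n$. It has $tq^d\geq2^{-d-1}\Phi$ ones, and no two of its rows have ones in $d$ common columns.

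The last property persists if we replace any set of ones by zeros. A matrix with this property cannot shatter $d+1$ columns, since the patterns $(1,\ldots,1,1)$ and $(1,\ldots,1,0)$ cannot both occur on them.
\end{proof}

The second family is random. Random set systems with small shatter function also appear in work of Bukh and Goaoc \cite{bg}.

\begin{proposition}\label{shatter}
There are $2^{\Omega(n^{2-1/d}\log n)}$ matrices of size $n\times n$ with shatter function at most $(2^d+4d)z^d$.
\end{proposition}

\begin{proof}
Let $n$ be large, and let each entry be $1$ independently with probability $p=n^{-1/d}$. Fix a set $Z$ of $z$ columns, with $1\leq z\leq n^{1/d}$, and let $t=4dz^d$. A given row has more than $d$ ones in $Z$ with probability at most $(zp)^{d+1}$. The probability that at least $t$ rows do so is at most
\[
\bigl(en(zp)^{d+1}/t\bigr)^t\leq(zp/2)^t\leq n^{-2z}.
\]
For the last inequality, use $zp\leq n^{-1/2d}$ if $z\leq n^{1/2d}$, and use $zp\leq1$ and $z^{d-1}\geq\log_2n$ otherwise. Thus, with probability at least $1-2/n$, the rows have at most $(z+1)^d+4dz^d$ distinct restrictions to every such $Z$. For $z>n^{1/d}$, there are at most $n<z^d$ restrictions in any case.

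It follows that, with probability at least $1/2$, the matrix has the required shatter function and at least $pn^2/2$ ones. Each such matrix occurs with probability at most $p^{pn^2/2}$, so there are at least $\frac12p^{-pn^2/2}$ of them.
\end{proof}

\section{Reference matrices}\label{reference}

The {\it distance} between two rows is the number of columns in which they differ.

\begin{lemma}\label{base}
There is a list of $2^{O(\Phi)}$ matrices such that every $m\times n$ matrix of VC-dimension at most $d$ is $B$-admissible for some $B$ in the list.
\end{lemma}

\begin{proof}
If $m\leq n^{d\eta}$, then $n^{1+\eta}m^{-1/d}\geq n$, and the zero matrix suffices. Suppose that $m>n^{d\eta}$, and let $M$ have VC-dimension at most $d$. Order its rows $u_1,\ldots,u_m$ so that, for $i\geq2$, the distance $\rho_i$ from $u_i$ to the nearest of $u_1,\ldots,u_{i-1}$ is as large as possible among the rows not yet chosen. Set $\rho_1=n$. The $\rho_i$ are nonincreasing, and any two of $u_1,\ldots,u_i$ are at distance at least $\rho_i$. We claim that
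\begin{equation}\label{packing}
\rho_i\leq Cni^{-1/d}\log n.
\end{equation}
Indeed, if $\rho_i>0$, draw $s=\lceil(2n/\rho_i)\ln m\rceil$ columns independently and uniformly at random. Two given rows among $u_1,\ldots,u_i$ agree on all of these with probability at most $m^{-2}$. Hence these $i$ rows are distinct on some set of at most $s$ columns. Remark~\ref{sauer} gives $i\leq(s+1)^d$, which implies \eqref{packing}.

Let $I=\lceil mn^{-d\eta/2}\rceil$, so that $I\leq2mn^{-d\eta/2}<m$. Obtain $B$ from $M$ by replacing each row by a nearest one of $u_1,\ldots,u_I$. By \eqref{packing}, the number of entries changed in each row is at most
\[
\rho_{I+1}\leq Cn^{1+\eta/2}m^{-1/d}\log n\leq n^{1+\eta}m^{-1/d}.
\]
Thus $M$ is $B$-admissible.

To describe $B$, we give $u_1$; then, for $2\leq i\leq I$, the index of a nearest earlier row and the $\rho_i$ columns in which $u_i$ differs from it; and finally one of $I$ indices for each of the $m$ rows. By \eqref{packing}, the logarithm of the number of possible descriptions is
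\[
O\bigl(nI^{1-1/d}\log^2n+m\log n\bigr).
\]
Both terms are $O(\Phi)$, the first by the choice of $I$ and the second by \eqref{slack}.
\end{proof}

\section{Certificates}\label{certificates}

\begin{proof}[Proof of Lemma~\ref{push}]
We complete the rows of $P$ one at a time. In each row, we try to flip at most $d$ blanks in such a way that the result differs from all rows completed earlier. If we succeed in every row, then we have more than $(s+1)^d$ distinct vectors, and these have VC-dimension greater than $d$ by Remark~\ref{sauer}.

Suppose instead that we first fail at the row $u$. Let $T$ be a set of $d+1$ columns in which $u$ is blank. For each proper subset $J\subsetneq T$, flipping the blanks of $u$ in $J$ and keeping the others reproduces an earlier row. The earlier rows therefore show all patterns on $T$ except possibly the one in which all of $T$ is flipped. We complete $u$ so as to show that pattern, and keep every blank in the later rows.
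\end{proof}

In the completion provided by Lemma~\ref{push}, choose a shattered set of $d+1$ columns and one row for each pattern on it. This yields a certificate for $P$. By first forgetting most rows and columns at random, we now find many certificates, spread evenly over the blanks.

\begin{lemma}\label{spread}
Let $P$ be an $m\times n$ partial matrix, and let $R$ be a set of $r\geq1$ rows, each containing at least $\delta$ blanks. Suppose that $K:=\delta r^{1/d}/n\geq K_0$. Then there is a random certificate, all of whose rows lie in $R$, such that
\[
\Prob(\sigma\subset A_0\cup A_1)\leq\frac{C}{r\delta}\,\delta^{-(a-1)}K^{-d(j-1)}
\]
for every nonempty set $\sigma$ of blanks meeting exactly $a$ columns and $j$ rows.
\end{lemma}

\begin{proof}
Note that $K_0\leq\delta\leq n$, since $1\leq r\leq n^d$. Select each column with probability $p=100(d+1)/\delta$ and each row of $R$ with probability $q=(K_0/K)^d$, all independently. Let $Z$ be the set of selected columns. By the choice of $K_0$,
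\begin{equation}\label{qr}
qr=(K_0n/\delta)^d\geq8(11pn)^d\geq40.
\end{equation}
Call a row of $R$ {\it rich} if it has at least $d+1$ blanks in $Z$.

By Chebyshev's inequality, a binomial variable with mean $\lambda$ is less than $\lambda/2$ with probability at most $4/\lambda$. Thus a given row of $R$ fails to be rich with probability at most $1/50$, and fewer than $qr/2$ rows are selected with probability at most $1/10$. By Markov's inequality, each of the following also has probability at most $1/10$: that more than $qr/4$ selected rows are not rich, and that $|Z|>10pn$. Hence the event $\mathcal{E}$ that $|Z|\leq10pn$ and at least $qr/4$ selected rows are rich has probability at least $1/2$.

On $\mathcal{E}$, we have $(|Z|+1)^d\leq qr/8$ by \eqref{qr}. As long as more than $qr/8$ rich selected rows remain, we may apply Lemma~\ref{push} to these rows and the columns of $Z$, record a certificate, and discard its rows. This produces at least $qr/2^{d+4}$ certificates, no two of which share a row. We condition on $\mathcal{E}$ and choose one of them uniformly at random.

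If $\sigma\subset A_0\cup A_1$, then all rows and columns meeting $\sigma$ were selected. Moreover, at most one of the recorded certificates involves $\sigma$. Therefore
\[
\Prob(\sigma\subset A_0\cup A_1)\leq2p^aq^j\cdot\frac{2^{d+4}}{qr}.
\]
The probability vanishes unless $a\leq d+1$ and $j\leq2^{d+1}$, so this is the required bound.
\end{proof}

\section{Filling in blanks}\label{filling}

This section contains the inductive step in the proof of Theorem~\ref{maintheorem}.

\begin{lemma}\label{fill}
There is $c=c(d,\varepsilon)>0$ with the following property. Let $B$ be a reference matrix, and let $P$ be an $m\times n$ partial matrix with $x\Phi$ blanks, where $x\geq5K_0$. Then there is an integer $v\geq1$ and a collection of at most $\exp(Cvx^{-1-\eta/2})$ partial matrices, each obtained from $P$ by filling in at least $cv$ blanks, such that every $B$-admissible completion of $P$ is a completion of one of them.
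\end{lemma}

\begin{proof}
We may assume that $P$ has a $B$-admissible completion, since otherwise the empty collection suffices. Let $w=x\Phi$. The argument has four steps.

\step{Step 1. There is a set $R$ of $r\geq1$ rows, each with between $\delta$ and $2\delta$ blanks, such that $K:=\delta r^{1/d}/n\geq x/5$.}
For $i\geq0$, let $\delta_i=2^{i-1}w/m$, and let $r_i$ be the number of rows whose number of blanks lies in $[\delta_i,2\delta_i)$. The rows with fewer than $\delta_0$ blanks contain at most $w/2$ blanks in all. If $\delta_ir_i^{1/d}/n<x/5$ for every $i$, then
\[
r_i\leq\Bigl(\frac{xn}{5\delta_i}\Bigr)^d=m\Bigl(\frac{2}{5\cdot2^i}\Bigr)^d\leq\frac{4m}{25\cdot4^i}.
\]
The remaining rows then contain at most $\sum_i2\delta_ir_i\leq8w/25$ blanks, a contradiction.

\medskip
Let $V$ be the set of blanks in the rows of $R$, and let $v=|V|$. We have $r\delta\leq v\leq2r\delta$ and $K_0\leq K\leq n$. Also $v\geq Kn\geq K^{1+\eta}$. Set
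\[
b=\lceil vK^{-1-\eta}\rceil,\qquad\mu=\min\bigl\{v,\lceil vn^{2\eta}/K\rceil\bigr\},\qquad\beta_{\ell_0,\ell_1}=\frac1b\Bigl(\frac b\mu\Bigr)^{\ell_0}\Bigl(\frac bv\Bigr)^{\ell_1}.
\]
Then $b\leq\mu\leq v$, and
\begin{equation}\label{ratios}
K^{-1-\eta}\leq\frac bv\leq2K^{-1-\eta},\qquad\frac b\mu\geq\frac12n^{-3\eta}.
\end{equation}

Take the random certificate of Lemma~\ref{spread}. Some value $(k_0,k_1)$ of $(|A_0|,|A_1|)$ has probability at least $(k+1)^{-2}$, and we condition on this value. The bound of Lemma~\ref{spread} still holds, with a larger constant. We have $(k_0,k_1)\neq(0,0)$, since $P$ has a completion of VC-dimension at most $d$.

\step{Step 2. If $\sigma_0,\sigma_1\subset V$ are disjoint sets of sizes $\ell_0,\ell_1$, not both zero, then $(A_0,A_1)$ contains $(\sigma_0,\sigma_1)$ with probability at most $C\beta_{\ell_0,\ell_1}$.}
We may assume that this probability is positive, so that $\ell_0+\ell_1\leq k$. Suppose that $\sigma_0\cup\sigma_1$ meets $a$ columns and $j$ rows. By Lemma~\ref{spread}, the probability is at most
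\begin{equation}\label{prob}
Cv^{-1}\delta^{-(a-1)}K^{-d(j-1)}.
\end{equation}
If $a=1$, then $j=\ell_0+\ell_1$. Since $\mu\leq v$ and $1+\eta\leq d$, we have
\[
\beta_{\ell_0,\ell_1}\geq v^{-1}(b/v)^{j-1}\geq v^{-1}K^{-d(j-1)},
\]
as required.

Now let $a\geq2$. Each row contains at most $a$ elements of $\sigma_1$, and all rows but one contain at most $d$, by condition (ii) in the definition of a certificate. Hence $\ell_1\leq a+d(j-1)$. By \eqref{slack}, we have $\delta=Knr^{-1/d}\geq Kn^{3k\eta}$. So \eqref{prob} is at most
\[
Cv^{-1}n^{-3k\eta}K^{1-a-d(j-1)}\leq Cv^{-1}n^{-3k\eta}K^{1-\ell_1}.
\]
On the other hand, \eqref{ratios} and $K\leq n$ give
\[
\beta_{\ell_0,\ell_1}\geq\frac{K}{2v}\Bigl(\frac{n^{-3\eta}}{2}\Bigr)^{\ell_0}\Bigl(\frac{n^{-\eta}}{K}\Bigr)^{\ell_1}\geq2^{-k-1}v^{-1}n^{-3k\eta}K^{1-\ell_1}.
\]

\step{Step 3. There is a nonempty $(k_0,k_1)$-uniform hypergraph $\mathcal{H}$ on $V$, whose members come from certificates, with $\Delta_{\ell_0,\ell_1}(\mathcal{H})\leq C\beta_{\ell_0,\ell_1}|\mathcal{H}|$ for all $(\ell_0,\ell_1)\neq(0,0)$ with $\ell_i\leq k_i$.}
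Let $N=1/\beta_{k_0,k_1}$. Since $\beta_{\ell_0,\ell_1}$ is nonincreasing in each index, we have $N\beta_{\ell_0,\ell_1}\geq1$ throughout this range. Call a pair $(\sigma_0,\sigma_1)$ of sizes $(\ell_0,\ell_1)$ in this range {\it saturated} if it is contained in at least $N\beta_{\ell_0,\ell_1}$ members of $\mathcal{H}$.

Start with $\mathcal{H}$ empty. As long as some possible value of $(A_0,A_1)$ contains no saturated pair, add it to $\mathcal{H}$. Every member of $\mathcal{H}$ is itself saturated, so nothing is added twice, and the process stops. At that point $\mathcal{H}$ is nonempty, and
\[
\Delta_{\ell_0,\ell_1}(\mathcal{H})\leq N\beta_{\ell_0,\ell_1}+1\leq2N\beta_{\ell_0,\ell_1}.
\]
Moreover, the random pair $(A_0,A_1)$ contains a saturated pair with probability $1$. Each member of $\mathcal{H}$ contains at most $2^k$ pairs, so Step 2 yields
\[
1\leq\sum_{(\sigma_0,\sigma_1)\text{ saturated}}C\beta_{|\sigma_0|,|\sigma_1|}\leq\frac{C2^k|\mathcal{H}|}{N}.
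\]
Thus $N=O(|\mathcal{H}|)$, and the claim follows.

\step{Step 4. The containers of $\mathcal{H}$ give the required partial matrices.}
Given a $B$-admissible completion of $P$, let $h\colon V\to\{0,1\}$ be the indicator function of the flipped blanks. Then $h$ avoids $\mathcal{H}$. Since $r\leq m$, admissibility gives
\begin{equation}\label{flips}
|h^{-1}(1)|\leq rn^{1+\eta}r^{-1/d}=r\delta n^\eta/K\leq vn^\eta/K.
\end{equation}
In particular, $|h^{-1}(1)|\leq\mu$. By Step 3, Theorem~\ref{containers} applies with $L=O(1)$. As there are boundedly many possibilities for $(k_0,k_1)$, we may take $\gamma$ to depend only on $d$ and $\varepsilon$.

Each function $f$ provided by Theorem~\ref{containers} determines a partial matrix, obtained from $P$ by keeping the blanks in $f^{-1}(0)$ and flipping those in $f^{-1}(1)$. We retain those that have a $B$-admissible completion. Every $B$-admissible completion of $P$ completes one of them.

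We claim that each retained $f$ fills in at least $\gamma v$ blanks. This is clear if $\mu=v$. If $\mu<v$, then $\gamma\mu\geq\gamma vn^{2\eta}/K>vn^\eta/K$, since $n$ is large. So \eqref{flips} rules out $|f^{-1}(1)|\geq\gamma\mu$, and we must have $|f^{-1}(0)|\geq\gamma v$. We may therefore take $c=\gamma$.

Finally, $kb\leq v$ by \eqref{ratios} and the choice of $K_0$. The number of functions $f$ is thus at most
\[
\Bigl(\frac{ev}{kb}\Bigr)^{2kb}\leq\exp\bigl(CvK^{-1-\eta}\log K\bigr)\leq\exp\bigl(Cvx^{-1-\eta/2}\bigr),
\]
where we used \eqref{ratios} and $K\geq x/5$.
\end{proof}

\section{Proof of Theorem~\ref{maintheorem}}\label{final}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
The lower bound is Proposition~\ref{lower}. For the upper bound, we may assume that $n$ is large, since $N_d(m,n)\leq2^{mn}\leq2^{n\Phi}$. By Lemma~\ref{base}, it suffices to fix a reference matrix $B$ and show that there are $2^{O(\Phi)}$ matrices that are $B$-admissible.

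Let $c$ and $C$ be the constants of Lemma~\ref{fill}, let $D=\max\{C/c,(5K_0)^2\}$, and define
\[
\Psi(w)=D\int_0^w\min\bigl\{1,(t/\Phi)^{-1-\eta/2}\bigr\}\,dt.
\]
We prove by induction on $w$ that a partial matrix $P$ with $w$ blanks has at most $e^{\Psi(w)}$ completions that are $B$-admissible.

Write $w=x\Phi$. If $x<5K_0$, then $\Psi(w)\geq w$, and $P$ has only $2^w$ completions. Otherwise, apply Lemma~\ref{fill}. The integrand is nonincreasing, so if one of the resulting partial matrices has $w'$ blanks, then
\[
\Psi(w)-\Psi(w')\geq D(w-w')x^{-1-\eta/2}\geq Cvx^{-1-\eta/2}.
\]
There are at most $\exp(Cvx^{-1-\eta/2})$ of these partial matrices. Summing the inductive bound over them gives the claim for $P$.

It remains to take for $P$ the partial matrix all of whose entries are blank. The number of $B$-admissible matrices is then at most $e^{\Psi(mn)}$, and $\Psi(mn)\leq D(1+2/\eta)\Phi$.
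\end{proof}

\begin{thebibliography}{ABBM11}

\bibitem[ABBM11]{abbm} N.~Alon, J.~Balogh, B.~Bollob\'as, and R.~Morris, \emph{The structure of almost all graphs in a hereditary property}, J. Combin. Theory Ser. B \textbf{101} (2011).

\bibitem[AMY16]{amy} N.~Alon, S.~Moran, and A.~Yehudayoff, \emph{Sign rank versus VC dimension}, Conference on Learning Theory, 2016.

\bibitem[BN17]{barnatan} A.~Bar-Natan, \emph{Arcs on punctured disks intersecting at most twice with endpoints on the boundary}, arXiv:1708.06402.

\bibitem[BG19]{bg} B.~Bukh and X.~Goaoc, \emph{Shatter functions with polynomial growth rates}, SIAM J. Discrete Math. \textbf{33} (2019).

\bibitem[Dou19]{douba} S.~Douba, \emph{2-systems of arcs on spheres with prescribed endpoints}, arXiv:1906.06145.

\bibitem[Dud78]{dudley} R.~M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. \textbf{6} (1978).

\bibitem[FMS20]{fms} A.~Ferber, G.~McKinley, and W.~Samotij, \emph{Supersaturated sparse graphs and hypergraphs}, Int. Math. Res. Not. (2020).

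\bibitem[FPS24]{fps} J.~Fox, J.~Pach, and A.~Suk, \emph{Enumeration of intersection graphs of $x$-monotone curves}, arXiv:2405.20547.

\bibitem[JP24]{jp} O.~Janzer and C.~Pohoata, \emph{On the Zarankiewicz problem for graphs with bounded VC-dimension}, Combinatorica \textbf{44} (2024).

\bibitem[KW82]{kw} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982).

\bibitem[MSS24]{mss} R.~Morris, W.~Samotij, and D.~Saxton, \emph{An asymmetric container lemma and the structure of graphs with no induced $4$-cycle}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[MS16]{ms} R.~Morris and D.~Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. \textbf{298} (2016).

\bibitem[Prz15]{przytycki} P.~Przytycki, \emph{Arcs intersecting at most once}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[Sau72]{sauer} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972).

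\bibitem[She72]{shelah} S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972).

\end{thebibliography}

\end{document}
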